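# A Short Proof of the Vector-Quantizer Bound for the Gaussian MAC with Unidirectional Conferencing Encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders, joined by a one-way bit-pipe, send the components of a memoryless bivariate Gaussian source over a Gaussian multiple-access channel. Bross and Laufer established their main sufficient condition for this problem through a geometric analysis with about forty lemmas. We give a short, self-contained proof of it. Both encoders and the receiver select codewords from one layered codebook by the same random rule. The analysis consists of a change of measure, the arithmetic–geometric mean inequality, and the weak law of large numbers. It also shows that three of the seven channel constraints in the original condition can be deleted and three others relaxed.

## I. Introduction and Problem Statement

Each of two encoders sees one component of a correlated Gaussian pair, and both transmit to one receiver over a Gaussian multiple-access channel (MAC). Before transmission, Encoder 1 may pass a message of limited rate to Encoder 2. The question is which pairs of mean squared errors the receiver can attain.

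Boldface letters denote vectors of length $n$, and logarithms are to base 2. For a power fraction $\beta$ we write $\bar\beta=1-\beta$. The symbols $\tilde\rho$ and $\bar\rho$ denote correlations defined in Section II.

The source pairs $(S_{1,t},S_{2,t})$ are IID, centered and jointly Gaussian, with common variance $\sigma^2>0$ and correlation coefficient $\rho\in[0,1]$. The channel is
$$\mathbf Y=\mathbf X_1+\mathbf X_2+\mathbf Z,$$
where $\mathbf Z$ has IID $\mathcal N(0,N)$ entries and is independent of the source. A code consists of deterministic maps
$$W=f(\mathbf S_1),\qquad \mathbf X_1=\varphi_1(\mathbf S_1),\qquad \mathbf X_2=\varphi_2(\mathbf S_2,W),\qquad \hat{\mathbf S}_\nu=\phi_\nu(\mathbf Y),$$
such that $W$ takes at most $2^{nC_{12}}$ values and $\mathsf E\|\mathbf X_\nu\|^2\le nP_\nu$ for $\nu=1,2$. The parameters $P_1,P_2,N,C_{12}$ are positive.

*Definition 1:* The pair $(D_1,D_2)$ is *achievable* if some sequence of codes has
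$$\limsup_{n\to\infty}\tfrac1n\mathsf E\|\mathbf S_\nu-\hat{\mathbf S}_\nu\|^2\le D_\nu,\qquad \nu=1,2 .$$

For the MAC without a conference, Lapidoth and Tinguely [2] proposed transmitting scaled vector-quantizations of the sources. Bross and Laufer [1] added a third quantizer, whose output reaches Encoder 2 by Wyner–Ziv binning [3] and is sent coherently by both encoders. The resulting region [1, Theorem 2] is their main sufficient condition. Its proof uses spherical codes, seven decoding error events, estimates of the angles between codewords, and a comparison with a genie-aided decoder. We know of no other written proof.

Hybrid coding, due to Minero, Lim and Kim [4], recovers the region of [2]. It does so through finite-alphabet typicality lemmas, a lemma on the dependence between the selected index and the codebook, and discretization. Yu, Li and Chen [5] extended it to sources with a common part, which a Gaussian pair with $\rho<1$ does not have. The general network theorems of Lee and Chung [6] and of Liu and Li [7] also cover hybrid coding, again for finite alphabets. Our argument uses none of these results.

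We do borrow two ideas. The first is to index both private codebooks by a common message. This goes back to Slepian and Wolf [8] and Willems [9], and it appears in source–channel form in [5]. The second is the method of Yassaee, Aref and Gohari [10]: select codewords with probability proportional to a density ratio, and bound the success probability by convexity (see also the likelihood encoder of [11]). We use a tangent-plane form of their Jensen step.

The contributions of this paper are as follows.

- We show that the quantizers of [1] can be layered at no cost in rate, provided Encoder 1 chooses both of its codewords in a single draw. The constraints on $R_{\rm c}$, $R_1+R_{\rm c}$ and $R_2+R_{\rm c}$ then disappear.
- We let Encoder 2 decode the conference message and quantize in a single draw as well. The whole code is then analyzed by computing the means of three sums, directly for Gaussian variables.

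Section II states the results. Section III proves the sufficient condition, and Section IV deduces [1, Theorem 2] from it. Section V, which the main proof does not need, treats the necessary condition of [1].

## II. Main Results

### A. Vector-quantizer scheme

Fix rates $R_1,R_2,R_{\rm c}\ge0$ and fractions $\beta_1,\beta_2\in[0,1]$. Define
$$q_1=2^{-2R_1},\qquad q_2=2^{-2R_2},\qquad q=2^{-2(R_1+R_{\rm c})},$$
$$\tilde\rho=\rho\sqrt{(1-q_1)(1-q_2)},\qquad \bar\rho=\rho\sqrt{(q_1-q)(1-q_2)},$$
$$\Delta=1-\tilde\rho^2-\bar\rho^2=1-\rho^2(1-q)(1-q_2)>0 .$$
The gains are
$$a_\nu=\sqrt{\bar\beta_\nu P_\nu},\qquad b_1=\sqrt{\beta_1P_1},\qquad b_2=\sqrt{\bar\rho^2a_2^2+\beta_2P_2}-\bar\rho a_2 .$$
These are the gains of [1], rescaled for codewords of unit variance. As in [1], put $\eta=b_1+b_2$ and $\lambda_{12}=a_1^2+2\tilde\rho a_1a_2+a_2^2$. Finally, let
$$\begin{aligned}
\Gamma_1&=a_1^2\Delta+N(1-\bar\rho^2), &\qquad \Gamma_2&=a_2^2\Delta+N,\\
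\Gamma_{12}&=\lambda_{12}-a_2^2\bar\rho^2+N, & \Gamma&=\lambda_{12}+2\eta\bar\rho a_2+\eta^2+N .
\end{aligned}$$

**Theorem 1.** *The pair $(D_1,D_2)$ is achievable if*
$$D_1>\sigma^2q\,\frac{1-\rho^2(1-q_2)}{\Delta},\qquad D_2>\sigma^2q_2\,\frac{1-\rho^2(1-q)}{\Delta},\tag{1}$$
$$C_{12}>R_{\rm c}+\tfrac12\log\bigl(1-\rho^2(q_1-q)\bigr),\tag{2}$$
*and*
$$\begin{aligned}
R_1&<\tfrac12\log\frac{\Gamma_1}{N\Delta}, &\qquad R_2&<\tfrac12\log\frac{\Gamma_2}{N\Delta},\\
R_1+R_2&<\tfrac12\log\frac{\Gamma_{12}}{N\Delta}, & R_1+R_2+R_{\rm c}&<\tfrac12\log\frac{\Gamma}{N\Delta}.
\end{aligned}\tag{3}$$

*Proof:* See Section III.

**Corollary 1** ([1, Theorem 2], with three hypotheses removed). *The pair $(D_1,D_2)$ is achievable if* (1) *and* (2) *hold and*
$$\begin{aligned}
R_1&<\tfrac12\log\frac{\Gamma_1}{N\Delta},\\
R_2&<\tfrac12\log\frac{\Gamma_2}{N\Delta+\lambda_2},\qquad\text{where }\ \lambda_2=\frac{N^2\bar\rho^2\tilde\rho^2(2+\tilde\rho^2)}{\beta_2P_2\Delta+N},\\
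R_1+R_2&<\tfrac12\log\frac{\Gamma_{12}}{N(1-a_2^2\bar\rho^2/\lambda_{12})(1-\tilde\rho^2)},\\
R_1+R_2+R_{\rm c}&<\tfrac12\log\frac{\Gamma}{N(1-\tilde\rho^2)(1-\bar\rho^2)} .
\end{aligned}\tag{4}$$

*Proof:* See Section IV.

The statement in [1] assumes (1), (2), (4) and three further upper bounds, on $R_{\rm c}$, $R_1+R_{\rm c}$ and $R_2+R_{\rm c}$. Every pair in its region is therefore achievable by Corollary 1. Our quantizer has the same rates, linear channel inputs and estimator as the one in [1]. Its codebook and selection rule are different, and we make no claim about the spherical code itself.

*Remark 1:* Layering matters for obtaining the full region. The bound on $R_{\rm c}$ in [1] is
$$2^{2R_{\rm c}}<\frac{\eta^2\Delta+N(1-\tilde\rho^2)}{N\Delta+\lambda_c},\qquad 
\lambda_c=\frac{N^2\bar\rho^2}{\eta^2\Delta+N(1-\tilde\rho^2)}\left(\frac{\bar\rho^2a_1^2}{\sigma^2(q_1-q)}-\tilde\rho^2\right).$$
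With three independent codebooks, the usual packing argument requires this inequality with $\lambda_c$ replaced by $0$. However, $\lambda_c$ can be negative.

For example, take $\rho=1$, $(q_1,q,q_2)=(0.5,\,0.45,\,0.1)$ and $\beta_1=\beta_2=0$. Let $P_1,P_2,C_{12}$ be large, and then let $\sigma^2$ be large. All the constraints of [1] hold, while the packing condition reads $10/9<110/101$ and fails. The layered code needs no such condition.

### B. Necessary condition

The other general result of [1] is a necessary condition, which needs a small correction. Let $R_{S_1,S_2}$ be the joint rate-distortion function of the source, and let $R_{S_2|S_1}$ be the conditional one.

**Proposition 1.** *If $(D_1,D_2)$ is achievable, then for some $\varrho\in[0,1]$,*
$$\begin{aligned}
R_{S_1,S_2}(D_1,D_2)&\le\tfrac12\log\Bigl(1+\frac{P_1+P_2+2\varrho\sqrt{P_1P_2}}{N}\Bigr),\\
R_{S_2|S_1}(D_2)&\le\tfrac12\log\Bigl(1+\frac{(1-\varrho^2)P_2}{N}\Bigr).
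\end{aligned}\tag{5}$$
*In general $\varrho$ cannot be restricted to $[\rho,1]$.*

*Proof:* See Section V.

The condition printed in [1, Theorem 1] is (5) with $\varrho^2=\rho^2\bar\beta+\beta$ and $\beta\in[0,1]$, which imposes exactly this restriction.

## III. Proof of Theorem 1

By scaling the source we may take $\sigma^2=1$. If $C_{12}$ is infinite, we replace it by a finite value satisfying (2).

### A. Test channel

Let $V,U_1,Q_0,Q_1,Q_2$ be standard Gaussians and let $Z\sim\mathcal N(0,N)$, all independent. Set
$$\begin{aligned}
S_1&=\sqrt{1-q_1}\,U_1+\sqrt{q_1-q}\,V+\sqrt q\,Q_1, &\qquad S_2&=\rho S_1+\sqrt{1-\rho^2}\,Q_0,\\
U_2&=\sqrt{1-q_2}\,S_2+\sqrt{q_2}\,Q_2, & Y&=a_1U_1+a_2U_2+\eta V+Z .
\end{aligned}\tag{6}$$
Then $(S_1,S_2)$ has the law of the source, and $(V,U_1)-S_1-S_2-U_2$ is a Markov chain. The variables $V,U_1,U_2$ have unit variance, with
$$\mathsf E[VU_1]=0,\qquad \mathsf E[U_1U_2]=\tilde\rho,\qquad \mathsf E[VU_2]=\bar\rho .$$

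Write $K(\cdot)$ for the determinant of the covariance matrix of a list of variables. Appending a variable to a list multiplies $K$ by its conditional variance given that list. Hence $K(V,U_1,U_2)=\Delta$, and
$$\begin{gathered}
K(S_1,V)=1-q_1+q,\qquad K(S_1,V,U_1)=q,\\
K(S_2,V)=1-\rho^2(q_1-q),\qquad K(S_2,V,U_2)=q_2K(S_2,V).
\end{gathered}\tag{7}$$
Next, $\operatorname{Var}(U_1\mid V,U_2)=\Delta/(1-\bar\rho^2)$, $\operatorname{Var}(U_2\mid V,U_1)=\Delta$, and $\operatorname{Var}(a_1U_1+a_2U_2\mid V)=\lambda_{12}-a_2^2\bar\rho^2$. These give
$$\begin{gathered}
K(Y,V,U_1,U_2)=N\Delta,\qquad K(Y,V,U_2)=\Gamma_1,\qquad K(Y,V,U_1)=\Gamma_2,\\
K(Y,V)=\Gamma_{12},\qquad K(Y)=\Gamma .
\end{gathered}\tag{8}$$
All the determinants in (7) and (8) are positive.

Let $\hat S_\nu=\mathsf E[S_\nu\mid V,U_1,U_2]$, which is linear in $(V,U_1,U_2)$. Its mean squared error is $K(S_\nu,V,U_1,U_2)/\Delta$, and
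$$K(S_1,V,U_1,U_2)=q\bigl(1-\rho^2(1-q_2)\bigr),\qquad K(S_2,V,U_1,U_2)=\bigl(1-\rho^2(1-q)\bigr)q_2 .$$
So the two errors are the right-hand sides of (1). They are positive, and thus $\mathsf E\hat S_\nu^2<1$.

The input $a_1U_1+b_1V$ has power $a_1^2+b_1^2=P_1$. The input $a_2U_2+b_2V$ has power $a_2^2(1-\bar\rho^2)+(b_2+\bar\rho a_2)^2=P_2$. We now multiply all four gains by a constant slightly less than one, keeping the same notation. The identities (8) hold for arbitrary gains, and (3) remains true by continuity. We therefore have
$$\mathsf E(a_\nu U_\nu+b_\nu V)^2<P_\nu,\qquad \mathsf E(S_\nu-\hat S_\nu)^2<D_\nu,\qquad \mathsf E\hat S_\nu^2<1,\qquad \nu=1,2.\tag{9}$$

Let $O$ be one of $S_1,S_2,Y$, and let $F=(F_1,\dots,F_r)$ be a possibly empty list drawn from $V,U_1,U_2$, with $K(O,F)>0$. Define the *weight*
$$L(\mathbf o;\mathbf f_1,\dots,\mathbf f_r)=\frac{p(\mathbf o,\mathbf f_1,\dots,\mathbf f_r)}{g(\mathbf f_1)\cdots g(\mathbf f_r)} .$$
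Here $p$ is the density of $n$ IID copies of $(O,F)$, and $g$ is the $\mathcal N(0,I_n)$ density. The letters in the argument indicate which $O$ and $F$ are meant.

**Lemma 1.**

(a) *If some of the $\mathbf f_i$ are drawn independently from $g$, with the other arguments held fixed, then the mean of $L$ is the weight with those $\mathbf f_i$ deleted.*

(b) *If the arguments of $L$ are $n$ IID copies of $(O,F)$, then $\frac1n\log L\to-\frac12\log\bigl(2\pi e\,K(O,F)\bigr)$ in probability.*

*Proof:* In (a), the sampling densities cancel the corresponding denominators, and the integral is a marginal of $p$. In (b), the weak law gives $\frac1n\log p\to-\frac12\log\bigl((2\pi e)^{r+1}K(O,F)\bigr)$. It also gives $\frac1n\log g\to-\frac12\log 2\pi e$ for each $F_i$, since $F_i$ has unit variance. ∎

### B. Coding scheme

Choose $\epsilon>0$ so that (2) and (3) hold with a margin greater than $3\epsilon$. Put
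$$M_i=\bigl\lceil2^{n(R_i+\epsilon)}\bigr\rceil\ \ (i=1,2,{\rm c}),\qquad M=M_{\rm c}M_1M_2,\qquad B=\bigl\lfloor2^{nC_{12}}\bigr\rfloor .$$

**Code construction.** Draw the vectors
$$\mathbf V(j),\qquad \mathbf U_1(j,k),\qquad \mathbf U_2(j,l),\qquad 1\le j\le M_{\rm c},\quad 1\le k\le M_1,\quad 1\le l\le M_2,$$
independently from $g$. Each of the three nodes will select indices at random, with probability proportional to a weight.

**Encoding.** Encoder 1 selects $(j,k)$ using the weights $L(\mathbf S_1;\mathbf V(j),\mathbf U_1(j,k))$. It passes $W=j\bmod B$ to Encoder 2 and transmits $a_1\mathbf U_1(j,k)+b_1\mathbf V(j)$.

Encoder 2 selects $(j,l)$ among the pairs with $j\equiv W \pmod B$, using the weights $L(\mathbf S_2;\mathbf V(j),\mathbf U_2(j,l))$. It transmits $a_2\mathbf U_2(j,l)+b_2\mathbf V(j)$ for the pair that it selected.

**Reconstruction.** The receiver selects $(j,k,l)$ using the weights $L(\mathbf Y;\mathbf V(j),\mathbf U_1(j,k),\mathbf U_2(j,l))$. It applies the linear maps $\hat S_1,\hat S_2$ to the three selected codewords, coordinate by coordinate.

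### C. Probability of success

Fix a triple $m=(j,k,l)$ and abbreviate its codewords to $\mathbf V,\mathbf U_1,\mathbf U_2$. In this subsection, let
$$\mathbf Y=a_1\mathbf U_1+a_2\mathbf U_2+\eta\mathbf V+\mathbf Z,\qquad T=(\mathbf S_1,\mathbf S_2,\mathbf V,\mathbf U_1,\mathbf U_2,\mathbf Y).$$
This $\mathbf Y$ is the channel output when the encoders select $(j,k)$ and $(j,l)$. Write $L_*=L(\mathbf Y;\mathbf V,\mathbf U_1,\mathbf U_2)$.

*Step 1: Change of measure.* Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the total weights at Encoder 1, at Encoder 2 given $W=j\bmod B$, and at the receiver given this $\mathbf Y$. Normalize them as
$$A_1=\frac{\Sigma_1}{M_{\rm c}M_1L(\mathbf S_1)},\qquad A_2=\frac{\Sigma_2}{M_2L(\mathbf S_2;\mathbf V)},\qquad A_3=\frac{\Sigma_3}{L_*}.$$
Given the source, the codebook and the noise, the probability that all three selections agree with $m$ is
$$\frac{L(\mathbf S_1;\mathbf V,\mathbf U_1)}{\Sigma_1}\cdot\frac{L(\mathbf S_2;\mathbf V,\mathbf U_2)}{\Sigma_2}\cdot\frac{L_*}{\Sigma_3}=\frac{\Lambda}{M\,A_1A_2A_3},\tag{10}$$
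where, by the Markov chain,
$$\Lambda=\frac{L(\mathbf S_1;\mathbf V,\mathbf U_1)}{L(\mathbf S_1)}\cdot\frac{L(\mathbf S_2;\mathbf V,\mathbf U_2)}{L(\mathbf S_2;\mathbf V)}
=\frac{p(\mathbf V,\mathbf U_1\mid\mathbf S_1)\,p(\mathbf U_2\mid\mathbf S_2)}{g(\mathbf V)\,g(\mathbf U_1)\,g(\mathbf U_2)} .$$
The numerator on the right is the conditional density of the three codewords given the source in the test channel. The denominator is their actual density. Consequently $\mathsf E^*[\,\cdot\,]=\mathsf E[\Lambda\,\cdot\,]$ defines a probability law $\mathsf P^*$ under which

- $T$ consists of $n$ IID copies of $(S_1,S_2,V,U_1,U_2,Y)$ from (6);
- all other codewords are IID with density $g$ and independent of $T$.

No joint density of $(S_1,S_2)$ is used, so $\rho=1$ is included.

*Step 2: The means of the three sums.* Group the indices $(j',k',l')$ in each sum by the codewords that they share with $m$. Lemma 1(a) gives the conditional mean of each term given $T$.

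Three groups contribute at most $1$ each to the normalized sums. They are $j'\ne j$ in $A_1$, the group $j'=j,\ l'\ne l$ in $A_2$, and $m$ itself in $A_3$. The table lists all remaining groups, with a bound $\xi_i$ on the contribution of each. Its last column follows from Lemma 1(b), (7) and (8).

| Sum | Indices | Bound $\xi_i$ | Limit of $\frac1n\log\xi_i$ in $\mathsf P^*$-probability |
|---|---|---|---|
| $A_1$ | $j'=j,\ k'\ne k$ | $\dfrac{L(\mathbf S_1;\mathbf V)}{M_{\rm c}L(\mathbf S_1)}$ | $-R_{\rm c}-\epsilon-\frac12\log(1-q_1+q)$ |
| $A_1$ | $j'=j,\ k'=k$ | $\dfrac{L(\mathbf S_1;\mathbf V,\mathbf U_1)}{M_{\rm c}M_1L(\mathbf S_1)}$ | $-2\epsilon$ |
| $A_2$ | $j'=j,\ l'=l$ | $\dfrac{L(\mathbf S_2;\mathbf V,\mathbf U_2)}{M_2L(\mathbf S_2;\mathbf V)}$ | $-\epsilon$ |
| $A_2$ | $j'\ne j$ | $\dfrac{M_{\rm c}L(\mathbf S_2)}{B\,L(\mathbf S_2;\mathbf V)}$ | $R_{\rm c}+\epsilon-C_{12}+\frac12\log(1-\rho^2(q_1-q))$ |
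| $A_3$ | $j'=j,\ k'\ne k,\ l'=l$ | $M_1L(\mathbf Y;\mathbf V,\mathbf U_2)/L_*$ | $R_1+\epsilon-\frac12\log\frac{\Gamma_1}{N\Delta}$ |
| $A_3$ | $j'=j,\ k'=k,\ l'\ne l$ | $M_2L(\mathbf Y;\mathbf V,\mathbf U_1)/L_*$ | $R_2+\epsilon-\frac12\log\frac{\Gamma_2}{N\Delta}$ |
| $A_3$ | $j'=j,\ k'\ne k,\ l'\ne l$ | $M_1M_2L(\mathbf Y;\mathbf V)/L_*$ | $R_1+R_2+2\epsilon-\frac12\log\frac{\Gamma_{12}}{N\Delta}$ |
| $A_3$ | $j'\ne j$ | $M\,L(\mathbf Y)/L_*$ | $R_1+R_2+R_{\rm c}+3\epsilon-\frac12\log\frac{\Gamma}{N\Delta}$ |

In the fourth row we used that at most $M_{\rm c}/B$ indices other than $j$ lie in its residue class. The last row is where layering is used: if $j'\ne j$, all three codewords differ from those of $m$, whatever $k'$ and $l'$ are.

Every limit is negative. For the first row this follows from
$$1-q_1+q-\frac q{q_1}=(1-q_1)\Bigl(1-\frac q{q_1}\Bigr)\ge0\qquad\text{and}\qquad \frac q{q_1}=2^{-2R_{\rm c}} .$$
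For the last five rows it follows from (2), (3) and the choice of $\epsilon$. Thus $\xi=\xi_1+\dots+\xi_8$ is a function of $T$ satisfying
$$\mathsf E^*[A_1+A_2+A_3\mid T]\le3+\xi,\qquad \xi\to0\ \text{ in }\mathsf P^*\text{-probability}.\tag{11}$$

*Step 3: Summing over $m$.* Let $\hat{\mathbf S}_\nu$ be the linear estimates formed from $(\mathbf V,\mathbf U_1,\mathbf U_2)$. Let $G$ be the event, determined by $T$, that $\xi\le1$ and
$$\|a_\nu\mathbf U_\nu+b_\nu\mathbf V\|^2\le nP_\nu,\qquad \|\mathbf S_\nu-\hat{\mathbf S}_\nu\|^2\le nD_\nu,\qquad \|\hat{\mathbf S}_\nu\|^2\le n,\qquad \nu=1,2.\tag{12}$$
By (9), (11) and the weak law, $\mathsf P^*(G)\to1$.

Say that the code *succeeds with $m$* if all three selections agree with $m$ and $G$ occurs. The arithmetic–geometric mean inequality, applied to four positive numbers whose product is one, gives
$$\frac1{A_1A_2A_3}\ge4-A_1-A_2-A_3 .$$
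Together with (10) and (11), this yields
$$\Pr[\text{success with }m]=\frac1M\,\mathsf E^*\!\left[\frac{\mathbf 1_G}{A_1A_2A_3}\right]\ge\frac1M\,\mathsf E^*\bigl[\mathbf 1_G\,(1-\xi)\bigr].$$
The last expectation does not depend on $m$. Its integrand lies in $[0,1]$ and tends to $1$ in probability, so it tends to $1$. The $M$ success events are disjoint, and therefore
$$\Pr[\text{success with some }m]\to1 .\tag{13}$$

### D. Expected distortion

Implement each of the three selections as a function of the node's input and an independent uniform random variable. By (13), for each $n$ we can fix the codebook and these three variables so that the resulting deterministic code fails with probability $p_n\to0$.

Now let Encoder $\nu$ send $\mathbf 0$ whenever its signal has squared norm above $nP_\nu$. Likewise, let the receiver replace by $\mathbf 0$ any estimate with squared norm above $n$. By (12), these changes have no effect when the code succeeds. The power constraints now always hold, and $W$ takes at most $B\le2^{nC_{12}}$ values.

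On success the squared error is at most $nD_\nu$, and on failure it is at most $2\|\mathbf S_\nu\|^2+2n$. Since $\mathsf E(\|\mathbf S_\nu\|^2/n)^2=1+2/n\le3$, the Cauchy–Schwarz inequality gives
$$\tfrac1n\mathsf E\|\mathbf S_\nu-\hat{\mathbf S}_\nu\|^2\le D_\nu+2\sqrt{3p_n}+2p_n\longrightarrow D_\nu .$$
This proves Theorem 1. ∎

## IV. Proof of Corollary 1

The fractions in (4) have the same numerators as those in (3). It suffices to check that each denominator in (4) is at least $N\Delta$. For the first two this is clear, since $\lambda_2\ge0$. For the last two, $\lambda_{12}\ge a_2^2$ gives
$$\Bigl(1-\frac{a_2^2\bar\rho^2}{\lambda_{12}}\Bigr)(1-\tilde\rho^2)\ \ge\ (1-\bar\rho^2)(1-\tilde\rho^2)=\Delta+\tilde\rho^2\bar\rho^2\ \ge\ \Delta .$$
(If $\lambda_{12}=0$, the undefined ratio $a_2^2/\lambda_{12}$ may be given any value in $[0,1]$.) Hence (4) implies (3), and Theorem 1 applies. ∎

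## V. Proof of Proposition 1

The bounds follow from the standard cut-set argument. For a code of length $n$, let $\bar{\mathbf X}_2=\mathsf E[\mathbf X_2\mid\mathbf S_1]$, and define $\varrho_n\in[0,1]$ by $\mathsf E\|\bar{\mathbf X}_2\|^2=n\varrho_n^2P_2$. Because $\mathbf X_1$ is a function of $\mathbf S_1$,
$$\mathsf E\langle\mathbf X_1,\mathbf X_2\rangle=\mathsf E\langle\mathbf X_1,\bar{\mathbf X}_2\rangle\le n\varrho_n\sqrt{P_1P_2},\qquad \mathsf E\|\mathbf X_2-\bar{\mathbf X}_2\|^2\le n(1-\varrho_n^2)P_2 .$$
Moreover,
$$I(\mathbf S_1,\mathbf S_2;\mathbf Y)=h(\mathbf Y)-h(\mathbf Z),\qquad I(\mathbf S_2;\mathbf Y\mid\mathbf S_1)\le h(\mathbf X_2-\bar{\mathbf X}_2+\mathbf Z)-h(\mathbf Z).$$
By the Gaussian maximum-entropy bound, these two informations are at most $n$ times the right-hand sides of (5) at $\varrho_n$. By the joint and conditional rate-distortion converses, they are at least $n$ times the left-hand sides, evaluated at the distortions of the code. Passing to a subsequence along which $\varrho_n$ converges, and using monotonicity and continuity of the rate-distortion functions, gives (5).

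For the last assertion, let $\sigma^2=N=P_2=1$ and $\rho^2=1/2$. Then $R_{S_2|S_1}(D_2)=\frac12\log\frac1{2D_2}$ for $D_2\le\frac12$. So (5) with $\varrho\ge\rho$ would force $D_2\ge1/3$, whatever the value of $P_1$.

Now apply Theorem 1 with $R_{\rm c}=0$, $\beta_1=\beta_2=0$ and $q_2=3/7$. As $R_1\to\infty$, we have $\Delta\to5/7$. The constraint on $R_2$ tends to $7/3<12/5$, and the bound on $D_2$ in (1) tends to $3/10$. Fix a sufficiently large $R_1$. Condition (2) holds because $C_{12}>0$, and the other constraints in (3) hold once $P_1$ is large. Hence a pair with $D_2<1/3$ is achievable. ∎
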